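# An $h/p$ Adaptive Entropy Stable Discontinuous Galerkin Method Converges Through a Weak Shock Without Limiting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the discontinuous Galerkin spectral element method (DGSEM) in flux differencing form converges across a shock for one dimensional strictly hyperbolic systems, including the full Euler equations. The scheme has high polynomial degree in every element and uses neither a limiter nor artificial viscosity. Its dyadic $h/p$ mesh follows the computed solution. For piecewise smooth flows with one weak shock, the approximation exists up to the final time and stays in the admissible set. Its $L^1$ error is at most $h^{1-\varepsilon}$, where $h$ is the smallest element size. For piecewise analytic flows this takes $O(\log^2(1/h))$ degrees of freedom, so convergence is exponential in the square root of their number. We assume no bound on the numerical solution and nothing about discrete shock profiles.

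**Keywords:** Summation-by-Parts · Discontinuous Galerkin · $h/p$ Adaptivity · Shock Capturing · Exponential Convergence · Euler Equations

## 1 Introduction

Local refinement in mesh size ($h$) and polynomial degree ($p$) is meant to preserve the efficiency of a high order method when the flow contains sharp features. Friedrich et al. [1] showed how to couple non-conforming elements without losing the entropy stability of the DGSEM [2,3]. Two questions remain once a shock is present:

1. Does the computation continue, and does it converge to the physical solution?
2. Does $h/p$ refinement recover the accuracy per degree of freedom that the shock destroys?

Recent error estimates for entropy stable summation-by-parts (SBP) schemes concern smooth solutions [4–6]. Wei and Shu [7] prove convergence past shocks for convex scalar laws, using added damping and an assumed uniform bound. For systems, shock capturing terms give convergence to measure-valued solutions [8], and the first order semi-discrete upwind scheme converges for data of small variation [9]. A different approach rests on the stability of viscous or discrete shock profiles [10,11]. At high order it requires a stability hypothesis on a profile [12,13], and it needs a uniform mesh. An entropy inequality alone cannot settle the matter in general, since it need not select a unique weak solution [14].

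This work answers both questions for a weak shock in one space dimension, when the polynomial degree is sufficiently high. To our knowledge it is the first convergence proof across a shock of the full Euler equations for a high order scheme without limiting or added viscosity. We also know of no earlier proof of exponential convergence for a shock capturing scheme applied to a non-linear system.

We first describe the scheme and the mesh, and then the mechanism behind the proof.

### 1.1 Entropy Stable DGSEM

Consider
$$u_t+f(u)_x=0,\qquad x\in[-1,1],\quad t\in[0,t_f],\tag{1.1}$$
with states in an open set $\mathcal U\subset\mathbb R^n$. The flux is analytic. Its Jacobian has eigenvalues $\lambda_1<\dots<\lambda_n$ and dual bases of left and right eigenvectors $l_i$, $r_i$.

On an element $K$ of length $h_K$ and degree $N$ we use the Legendre-Gauss-Lobatto (LGL) nodes, with weights $\omega_i$. The SBP matrix satisfies $\mathsf Q+\mathsf Q^T=\operatorname{diag}(-1,0,\dots,0,1)$. The scheme is
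$$\frac{h_K}{2}\omega_i\dot U_i+2\sum_{j=0}^N\mathsf Q_{ij}F(U_i,U_j)+\delta_{iN}\big(F^*-f(U_N)\big)-\delta_{i0}\big(F^*-f(U_0)\big)=0 .\tag{1.2}$$
The volume flux $F$ is analytic, symmetric and consistent. The surface flux $F^*$ is locally Lipschitz in the traces $U^\pm$ and is upwind to leading order:
$$F^*=F(U^-,U^+)-\tfrac12|f'(U^-)|[U]+O(|[U]|^2),\qquad [U]=U^+-U^- .\tag{1.3}$$
An entropy conservative $F$ with matrix dissipation gives the entropy stable DGSEM, see Sec. 3. At $x=\pm1$ the exact solution supplies the exterior trace. The initial data are interpolated element by element.

We write $\langle\cdot\rangle$ for composite LGL quadrature and $\|w\|^2=\langle|w|^2\rangle$. The rule is exact for degree $2N-1$, with error $O(h_K^{2N+1}\sup|\partial_x^{2N}\cdot|)$ on an element. For polynomials of degree $N$, $\|w\|_{L^2}^2\le\|w\|^2\le3\|w\|_{L^2}^2$.

### 1.2 Adaptive $h/p$ Mesh

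Let $h<H$ be negative powers of two, $m$ an integer, $\eta>0$, and $\zeta\in h\mathbb Z$. Start from the uniform mesh of size $H$, and recursively bisect every element with
$$h_K>h\quad\text{and}\quad\operatorname{dist}(K,\zeta)<mh_K .$$
Elements with $h_K\le h^\eta$ have degree $N$, and the others have degree $N'$. Geometric grading of this kind is classical for point singularities [15].

The centre $\zeta$ starts at $0$ and follows a left-moving shock by the following rule. Consider the pairs of consecutive nodes in the elements of size $h$, counting the two traces at an interface as a pair. Whenever a pair with the largest difference in $U$ has its left node in $x\le\zeta-h$, replace $\zeta$ by $\zeta-h$.

Such a step can only bisect elements on the left and merge elements on the right. On each new element we take the $L^2$ projection $\Pi U$ onto polynomials of degree one less than the degree of that element. We call this a *transfer*. It is conservative and does not increase $\|\cdot\|$.

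### 1.3 Interaction of a Shock with the Adaptive DGSEM

The scheme oscillates in the shock layer, and we do not know whether the layer approaches a travelling wave. It may emit waves for all time, with an amplitude that does not decrease with $h$. There are therefore two things to prove.

First, the layer must stay narrow. For a smooth solution of $w_t+ww_x=0$, let $W_x=w$ and $W_t=-(w^2-a^2)/2$. With $\psi=e^{-W/\nu}$ and $S=(w^2+a^2)/2$, direct calculation gives
$$(\psi S)_t+\Big(\psi\frac{w^3}{3}\Big)_x+\frac{a^2}{3\nu}\psi S=-\frac{\psi}{12\nu}(w^2-a^2)^2 .\tag{1.4}$$
A discrete version of (1.4) confines the transition from $a$ to $-a$ without referring to any profile. The weight is that of the Hopf-Cole transformation. The quartic gain from pairing an entropy with a primitive comes from compensated compactness, and was used in [16,17].

Second, the emitted waves must decay. Conservation bounds their primitives. We show that this bound is nearly preserved as the waves enter larger elements, where a small primitive forces a small amplitude. Coarsening thus damps them. The use of primitives and characteristic weights for shocks goes back to Goodman [18].

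## 2 Convergence of the $h/p$ Adaptive DGSEM

Fix $C_0\ge1$ and a compact set $\mathcal K\subset\mathcal U$ on which
$$\lambda_1<0<\lambda_2,\qquad\nabla\lambda_1\cdot r_1\ne0 .\tag{2.1}$$
A *shock solution of strength $s$* is a weak solution $u$ of (1.1), with values in a compact subset of $\mathcal U$, with the following properties. It is $C^\infty$ on the closure of each side of a curve $\gamma(t)\in(-1,1)$ with $\gamma(0)=0$. Its traces $u_\pm(t)\in\mathcal K$ form a Lax shock of the first family, and $s\le|u_+-u_-|\le C_0s$. Away from the shock, $u$ may have large variation.

**Theorem 1.** *Let $0<\varepsilon\le1/10$ and $\eta=\varepsilon/10$. There are $b>0$ and $N_*$, depending only on $\varepsilon$, such that for every $N\ge N_*$ there is $s_0>0$ with the following property. Let $u$ be a shock solution of strength $s\le s_0$, and let $m=\lceil s^{-b}\rceil$. Assume one of the following:*

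*(a) $h^\eta/2<H\le h^\eta$ and $N'=N$.*

*(b) $u$ is analytic on the closure of each side, and $N'=\lceil\kappa\log(1/h)\rceil$. Here $\kappa$ and then $H$ are chosen sufficiently small, independently of $h$.*

*Then, for all sufficiently small $h$, the adaptive scheme has a solution on $[0,t_f]$ with values in $\mathcal U$. At every time,*
$$\|U-u\|_{L^\infty}\le s^{1-\varepsilon},\qquad\|U-u\|_{L^1}\le h^{1-\varepsilon},$$
$$|U-u|\le\frac{h^{1-\varepsilon}}{|x-\gamma(t)|}\quad\text{for }|x-\gamma(t)|\ge h^{1-\varepsilon}.$$

There are $O(m)$ elements of each size below $H$. Counting them gives the following.

**Corollary 1.** *In case (a) the scheme has $O(h^{-\eta})$ degrees of freedom. In case (b) it has $\mathrm{DOF}=O(\log^2(1/h))$, and*
$$\sup_t\|U-u\|_{L^1}\le\exp\big(-c\sqrt{\mathrm{DOF}}\big).$$

*Remark 1.* No $L^1$ rate better than $h$ is possible. When the shock is at the midpoint of an element, every polynomial of degree $N$ has error at least $c\,sh$ there.

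### 2.1 Scaling and A Priori Bounds

Rescale $x$ and $t$ by $T=1/h$. Elements of *level $j$* then have length $2^j$, and derivatives of $u$ of order $k$ are $O(T^{-k})$. Put $d_j=m2^j$. Up to one element, level $j\ge1$ is the set $d_j\le|x-\zeta|\le2d_j$, unless it is the coarsest level. Level $0$ is $|x-\zeta|\le2m$.

**Constants.** We use three conventions.

- The constants in $\lesssim$ and $O(\cdot)$, and the constants $c,C$, depend only on the fluxes, $\mathcal K$, $C_0$, $\varepsilon$ and $N$.
- The symbol $\lessapprox$ also allows a factor $m^k$, where $k$ depends only on $\varepsilon$, and not on $N$.
- Constants $C_u$ may also depend on $u$ and $s$, but not on $h,H,\kappa$.

Only finitely many powers $m^k$ occur. We choose $b\le\varepsilon$ so that each is $O(s^{-1/10})$. Set
$$A=s\sqrt m,\qquad\mu=m^{-1/3},\qquad\tau=m^{1/9},\qquad R=\frac{m}{100\log m},$$
and take $N_*\ge\max(9/b,11/\eta)$. Then
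$$\tau^{-N}\le s,\qquad\mu\tau^2\to0\ \text{ as }s\to0 .\tag{2.2}$$
We take $s$ small, and take $T$ large last of all. Throughout, $\theta$ is a smooth nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

**Variables at the shock.** Normalize $\nabla\lambda_1\cdot r_1=1$ near $\mathcal K$. Let
$$\bar u=\tfrac12(u_-+u_+),\qquad a=\tfrac12\,l_1(\bar u)\cdot(u_--u_+),\qquad\nu=aR .$$
The Rankine-Hugoniot and Lax conditions give $s\lesssim a\lesssim s$ and
$$u_--u_+=2a\,r_1(\bar u)+O(s^2),\qquad\lambda_1(u_\pm)=\lambda_1(\bar u)\mp a+O(s^2).\tag{2.3}$$
For $i\ge2$, subtract a multiple of $l_1(\bar u)$ from $l_i(\bar u)$ to obtain $\ell_i(t)=l_i(\bar u)+O(s)$ with $\ell_i\cdot(u_+-u_-)=0$.

Let $w=l_1(\bar u)\cdot(U-\bar u)$. Let $\varrho_\pm(y)=m^{-1}\varrho(\pm y/m)$, where $\varrho$ is a smooth probability density supported in $[3/4,1]$. We define the numerical shock position $X(t)$ and a primitive $W$ of $w$ by the two conditions
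$$\int\varrho_\pm(y)\,(W+a|y|)\,dx=0,\qquad y=x-X(t).\tag{2.4}$$

Extend the two sides of $u$ smoothly across $\gamma$ to functions $u^\pm$. Define the reference function
$$v=u^-+\theta(y+\tfrac32)(u^+-u^-),$$
and let $e$ interpolate $U-v$. Its components are
$$z_i=l_i(u_\pm)\cdot e\ \text{ for }\pm y>0,\qquad w_i=\ell_i\cdot e\quad(i\ge2).$$
The quantity $|z_1|+\sum_{i\ge2}|w_i|$ is comparable to $|e|$.

**Energies.** Write $\|\cdot\|_j$ for the norm on level $j$. Put $E_j=\|e\|_j^2$ for $j\ge1$, and
$$E_0=\big\langle\min\{1,(|y|-m/2+1)_+\}\,|e|^2\big\rangle_0+\sum_{i\ge2}\|w_i\|_0^2 .$$
Choose $J$ with $2^J\le T^{1-4\eta}<2^{J+1}$, and set
$$\mathcal E(t)=\sum_{j>J}E_j+\int_0^t\sum_{x=\pm T}|F^*-f(u)|^2\,dt' .$$

We assume the following on an interval $[0,t_1]$, and will improve each bound:
$$|\zeta-X|\le m/4,\qquad|X-\gamma|\le T^{1/2},\tag{B1}$$
$$|w|\le A,\qquad\big|W+a|y|\big|\le\nu\log m\qquad\text{for }|y|\le m,\tag{B2}$$
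$$E_j\le s^{7/2}2^{-(1-13\eta)j}\quad(j\le J),\qquad\mathcal E\le T^{-1+12\eta}.\tag{B3}$$
By (B3),
$$w=-a\operatorname{sgn}y+O(s^{7/4})\quad\text{on level }0\text{ for }|y|\ge m/2+1 .\tag{2.5}$$
Hence the difference of the two conditions (2.4) has $X$-derivative $-2a+O(s^{7/4})$, and $X$ continues as a $C^1$ function. At $t=0$ the jump lies on an interface. There $|X|\le1$, and all three bounds hold strictly.

**Consistency errors.** For $|y|\ge1/2$, the residual of $v$ in (1.1) is at most $T^{-10}$. The same bound holds for its residual in (1.2) on elements in this region, and for the error made in transferring it. On elements of degree $N$ this follows from $h_K/T\le T^{-\eta}$, and from the infinite order vanishing of the residual of $u^\pm$ at $\gamma$. In case (b), the errors on the other elements are at most $(C_uH)^{N'}$. This is at most $T^{-10}$ once $H$ is small in terms of $\kappa$.

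There are at most $C_uT$ transfers. These errors therefore add $O(T^{-5})$ to the energy estimates below, and we omit them.

### 2.2 Linear Waves on the Adaptive Mesh

Let $\lambda(t)$ have a fixed sign, with $c\le|\lambda|\le C$. The upwind derivative is
$$\mathcal Dw=w_x+[w]\Lambda_K .$$
The jump is taken at the inflow end of $K$, and $\Lambda_K$ is the Lagrange polynomial of that end divided by its quadrature weight. For a polynomial on an element, $|\cdot|$ denotes the maximum norm.

The first lemma shows that small jumps force small high derivatives.

**Lemma 1.** *Let $w(t,\cdot)$ have degree $N$ on a unit interval, and let $w_t+\lambda w_x=g$. For $\tau'\ge1$,*
$$|\partial_x^kw(t)|\lesssim\tau'^{-k}\Big(\sup_{[t-\tau',t]}|w|+\tau'^N\int_{t-\tau'}^t|g|\Big).$$

*Proof.* Extend $w$ and $g$ as polynomials. Within distance $C\tau'$ of the interval, $g$ is bounded by $C\tau'^N|g|$. Integration along characteristics bounds $w(t,\cdot)$ by the bracket on an interval of length $c\tau'$ that contains the given one. Markov's inequality gives the claim. ∎

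A *wave with source $Z$* is a scalar piecewise polynomial with zero initial and inflow data that solves $w_t+\lambda\mathcal Dw=Z$ and is replaced by $\Pi w$ at transfers. The next two lemmas use (B1) and $-C\le\dot X\le-c$. The latter is proved independently in Lemma 4.

**Lemma 2.** *Let a wave be supported on elements of degree $N$. Near its support, let $\phi$ and $\vartheta\lesssim\phi$ be positive functions that change by a bounded factor over space-time distances $\tau h_K$. Suppose that $h_K^k|\partial_x^k\phi|\lesssim\mu^k\vartheta$ for $1\le k\le2N+1$. Then*
$$\langle\phi w^2\rangle(t)\le\int_0^t\Big\langle\Big(\phi_t+\lambda\phi_x+\frac{s^2\vartheta}{h_K}\Big)w^2+2\phi wZ+\phi h_KZ^2\Big\rangle .$$

The factor $s^2$ matters because waves of the first family approach the shock only at speed $O(s)$.

From now on, $⦀\cdot⦀$ denotes either the $L^\infty$ or the $L^1$ norm on $[0,t_1]$. Convolution with a probability density increases neither norm.

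**Lemma 3.** *Let $\lambda>0$ and $j,k\le J$.*

*(i) If $Z$ is supported on levels $\le k+1$ and $j\le k+3$, then $⦀\,\|w\|_j^2\,⦀\lessapprox4^k\,⦀\,\|Z\|^2\,⦀$.*

*(ii) If $Z=\mathcal D\sigma$ with $\sigma$ supported on level $k$, then*
$$⦀\,\|w\|_j^2\,⦀\lessapprox2^{-(1-\eta)(j-k)_+}\,⦀\,\|\sigma\|^2\,⦀ .$$

The proofs are given in Appendices A and B.

### 2.3 The Shock Layer

In this subsection $\lambda=\lambda_1(\bar u)<0$.

**Lemma 4.** *We have $|\dot X-\lambda|\lessapprox s^{7/4}$, and $\big|W+a|y|\big|\lesssim\nu$ for $|y|\le m$. On level $0$,*
$$|w+a\operatorname{sgn}y|\lesssim s\sqrt R\,e^{-|y|/2R}+s^{7/4}.\tag{2.6}$$

*Proof.* We work on the elements that meet $|y|\le m$, where no transfer occurs. Call an element a *tail element* if it meets $|y|\ge5m/8$. Let $j_K$ be the sum of $|[w]|$ over the two ends of $K$.

*Step 1: a scalar equation.* By (B2) and (B3), the other components of $U-\bar u$ are $O(s^{7/4})$. Thus $w_t+\lambda w_x=O(j_K+A^2)$. For $t<0$, extend $w$ in each element as a polynomial solution of $w_t+\lambda w_x=0$, and put $j_K=0$.

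Define $\delta=s^{7/4}$ on tail elements. On the others, define
$$\delta=\min\Big\{A,\ s^{7/4}+\int_{t-\tau}^tj_K\Big\}.$$
Then $\omega=(\delta/A)^{1/N}$ lies in $[1/\tau,1]$, and
$$|\partial_x^kw|\lesssim A\omega^k .\tag{2.7}$$
This follows from (2.5) on tail elements, and from Lemma 1 with $\tau'=1/\omega$ on the others.

By Taylor's theorem,
$$l_1(\bar u)\cdot\big(F(U_i,U_j)-f(\bar u)\big)=\tfrac\lambda2\big(w(x_i)+w(x_j)\big)+\mathcal B\big(w(x_i),w(x_j)\big)+O(As^{7/4}),$$
where $\mathcal B$ is a symmetric quadratic form with $\mathcal B(w,w)=w^2/2$. The interpolation error caused by $\mathcal B$ is $O(|\partial_x^{N+1}w^2|)=O(A\delta)$. Also, (1.3) gives $l_1(\bar u)\cdot(F^*-f(U^+))=O(A|[U]|)$. With $\mathfrak r=A(\delta+j_K)$ we obtain
$$w_t+(\lambda+w)w_x=|\lambda|[w]\Lambda_K+O(\mathfrak r).\tag{2.8}$$

Let $\Gamma_K$ be the primitive of $\Lambda_K$ that vanishes at the left end of $K$. Integration by parts shows that it is orthogonal to polynomials of degree $N-2$, both exactly and under quadrature. Use conservation at the interfaces, and integrate (2.8) within each element. This gives, for some function $c_*(t)$,
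$$W_t+\lambda w+\tfrac12w^2=c_*(t)+|\lambda|[w]\Gamma_K+O(\mathfrak r).\tag{2.9}$$

Now differentiate (2.4). By orthogonality, the term with $\Gamma_K$ contributes $O(s^{7/4}m^{1-N})$. Hence
$$c_*+(\dot X-\lambda)\big(\mp a+O(s^{7/4})\big)=\tfrac12a^2+O(As^{7/4})$$
for both signs. This proves the bound on $\dot X$, using tail elements only. It also allows us to replace $c_*$ by $a^2/2$ in (2.9).

*Step 2: the weighted entropy.* Let $\psi$ and $S$ be as in (1.4). By (B2), $m^{-1}\lesssim\psi\lesssim m^{101}$. Since $A/\nu\le\mu$, the weight changes by a bounded factor over time $\tau$. Moreover $|\partial_x^k\psi|\lesssim\psi\mu\omega^{k-1}$ for $k\ge1$.

Equations (2.8) and (2.9) turn (1.4) into
$$(\psi S)_t+\big(\psi(\lambda S+\tfrac13w^3)\big)_x+\frac a{3R}\psi S\le|\lambda|[w]\psi\Big(w\Lambda_K-\frac{S\,\Gamma_K}\nu\Big)+C\psi A\mathfrak r .$$
Multiply by $\Xi=1-\theta(4|y|/m-2)$, which falls from $1$ to $0$ on $3m/4\le|y|\le m$, and apply quadrature. The terms are as follows.

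- The flux $\lambda S$ and the term with $\Lambda_K$ give $-\frac12|\lambda|\Xi\psi[w]^2$ at each interface.
- The cubic flux leaves $O(\psi A^2j_K)$ at each interface.
- The quadrature error of the flux derivative is $O(\psi\mu A^2\omega^{2N})=O(\psi\mu\delta^2)$. Here $S$ has degree $2N$, so at least one of $2N+1$ derivatives of $\Xi\psi S$ falls on $\Xi\psi$. For the cubic flux we use $A\le\mu$.
- By orthogonality, the term with $\Gamma_K$ is $O(\psi\mu j_KA\omega^{N-1})=O(\psi\mu\tau j_K\delta)$.

By Young's inequality, the remainder on an element is at most
$$C\psi\mu(\delta^2+\tau^2j_K^2)+C\psi A^4/\mu .$$
On tail elements this is $\lessapprox s^{7/2}$. On the other elements, $\Xi=1$ throughout the preceding time $\tau$. After integration in time, their jump terms are at most $C\mu\tau^2$ times the interface dissipation, and are absorbed. What is left is again $\lessapprox s^{7/2}$.

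Put $P=\langle\Xi\psi S\rangle$ and $M=\int|\Xi'|e^{|y|/R}dy$. On tail elements, (2.4) and (2.5) give $W=-a|y|+O(ms^{7/4})$. The derivatives of $\Xi$ therefore contribute $a^3M/3$, with an error $\lessapprox s^{15/4}$. Integrating with the factor $\exp\int a/3R$ yields
$$P(t)-a^2RM\le\big(P(0)-a(0)^2RM\big)_++o(s^{9/4}).\tag{2.10}$$

*Step 3: localization.* Let $x_*$ maximize $W$ among the interfaces in $|y|\le m$. By (B2), $|x_*-X|\le m/40$. Put $w_*=-a\operatorname{sgn}(x-x_*)$ and
$$P_*=\tfrac12\langle\Xi\psi(w-w_*)^2\rangle=P-\langle\Xi\psi ww_*\rangle .$$
Since $\psi w=-\nu\psi_x$, integration by parts gives
$$-\int\Xi\psi ww_*\,dx=2a\nu\psi(x_*)-a^2RM+o(s^{9/4}).$$

Replacing this integral by quadrature costs $O(P_*/R)+o(s^{9/4})$. On tail elements this follows from (2.7). Elsewhere, each term of $\partial_x^{2N}(\psi w)$ has either two differentiated factors $w$ or at least $N$ factors $1/\nu$. It is thus $O\big(\psi(|w-w_*|^2/\nu+A\mu^N)\big)$. Consequently
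$$\big(1+O(R^{-1})\big)P_*=P-a^2RM+2a^2R\,\psi(x_*)+o(s^{9/4}).\tag{2.11}$$

At $t=0$ we have $x_*=0$, and $P_*\to0$ as $T\to\infty$. So the positive part in (2.10) vanishes. Combining (2.10) and (2.11) gives $P_*\lesssim a^2R\,\psi(x_*)$.

On either side of $x_*$, regard $p=(W(x_*)-W)/\nu\ge-1$ as a function of $r=|x-x_*|/R$. In the range $|y|\le2m/3$ we have shown that
$$\int e^p(p'-1)^2dr\le C .$$
The Cauchy-Schwarz inequality first gives $|p-r|\le C\sqrt r$, so $\int e^{-p}dr\le C$. A second application gives $|p-r|\le C$. Matching with the two tails yields $|x_*-X|\lesssim R$ and $\big|W+a|y|\big|\lesssim\nu$. The bound on $P_*$, the inverse inequality and (2.5) now give (2.6). ∎

Lemma 4 improves (B2), and it gives
$$|e|\le sm^{-2}\qquad\text{for }|y|\ge m/16 .\tag{2.12}$$
Some pair of consecutive nodes in $|y|\le m/16$ has a difference of at least $cs/m$. Hence every maximizing pair in the mesh rule lies in $|y|\le m/16+1$. Since $X$ decreases, the rule keeps
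$$|\zeta-X|\le m/16+3 .\tag{2.13}$$

### 2.4 The Refined Region

By conservation, $|\int(U-u)|\le C_u(T\mathcal E)^{1/2}$. Also, $\int(v-u)$ differs from $(X-\gamma)(u_--u_+)$ by at most $C_u$. Hence
$$\|e\|_{L^1}+|X-\gamma|\le Tq,\qquad q:=\frac{C_u}T\Big(1+\sum_{j\le J}(2^jE_j)^{1/2}+(T\mathcal E)^{1/2}\Big).\tag{2.14}$$
We enlarge the constant in $q$ when needed. Let $B=\lceil2\log_2m\rceil$, and let $|e|_*$ be the maximum of $|e|$ over an element and its neighbours.

**Lemma 5.** *On elements in $2\le|y|\le T^{1-2\eta}$,*
$$\partial_tz_i+\lambda_i(u_\pm)\mathcal Dz_i=Z_i,\qquad h_K|Z_i|\lesssim\Big(|e|_*+C_u\frac{|y|+T^{1/2}}T\Big)|e|_* .\tag{2.15}$$
*For $i\ge2$ and on levels $\le J+1$, we have $\partial_tw_i+\lambda_i(\bar u)\mathcal Dw_i=\mathcal D\sigma_i$, where*
$$|\sigma_i|\lesssim A^2+q\ \text{ on level }0,\qquad|\sigma_i|\lesssim s|e|_*+q\ \text{ elsewhere}.\tag{2.16}$$

*Proof.* Subtract the equation for $v$ from (1.2) and linearize at $u_\pm$. Both partial derivatives of $F$ equal $f'/2$ on the diagonal, and (1.3) linearizes to the upwind flux. This gives (2.15).

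Let $Z=\partial_tw_i+\lambda_i(\bar u)\mathcal Dw_i$. Linearization at $\bar u$ gives $h_K|Z|\lesssim s|e|_*$ off level $0$. For $|y|\le2$, the quantities
$$\ell_i\cdot(v-\bar u),\qquad\ell_i\cdot v_t,\qquad\ell_i\cdot\big(f(u^+)-f(u^-)\big)$$
are $O(q)$, by the choice of $\ell_i$ and the Rankine-Hugoniot condition. Thus $|Z|\lesssim A^2+q$ on level $0$.

By the same facts and conservation, the integral of $Z$ between two interfaces in $|y|\ge1$ equals, up to $O(q)$, the difference of the values of
$$\lambda_i(\bar u)w_i^--\ell_i\cdot\big(F^*-f(v)\big).$$
This expression is $O(A^2)$ on level $0$ and $O(s|e|_*)$ elsewhere. Use it as the inflow value at the left end of level $J+1$, and solve $\mathcal D\sigma_i=Z$ from left to right. Then (B.1) in Appendix B gives (2.16). ∎

Split the energy on the levels $J<j\le J+B+2$ as $I+O$. The *outgoing* part $O$ consists of the $z_i$ with $i\ge2$ on the right of the shock. The *incoming* part $I$ consists of all other components.

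**Lemma 6.** *Let $\beta\in\{1-13\eta,\,1-2\eta\}$ and $\mathcal A=\max_{j\le J}2^{\beta j}⦀E_j⦀$. In either time norm,*
$$\mathcal A\lessapprox s^4⦀1⦀+2^{\beta J}\Big(⦀I⦀+s^{3/4}⦀O⦀+C_u\frac{2^J}T⦀\mathcal E⦀\Big).\tag{2.17}$$

*Proof. The families $i\ge2$.* On the left, multiply $w_i$ by $1-\theta(3|y|/d_{J+1}-3)$, evaluated at element midpoints. This cutoff varies only in the middle of level $J+1$, where there are no transfers.

Decompose $\sigma_i$ by levels, and apply Lemma 3(ii) to each level $k\le J$. Apply Lemma 3(i) to the remaining source on the left. Sources beyond level $J$ on the right do not affect levels $\le J$, by upwinding. The initial data add at most $C_uT^{-2}$ to each energy. For $j\le J$ we obtain
$$⦀\,\|w_i\|_j^2\,⦀\lessapprox2^{-(1-\eta)j}s^4⦀1⦀+s^2\sum_{k\le J+2}2^{-(1-\eta)(j-k)_+}⦀E_k⦀+⦀I⦀+2^J⦀q^2⦀ .\tag{2.18}$$

*The first family.* Fix $j\le J$ and one side of the shock. Write $d=|y|$ and $D=2^Bd_j$. Apply Lemma 2 to $\chi z_1$, where
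$$\chi=\theta(8d/m)\big(1-\theta(3d/D-3)\big)$$
is evaluated at midpoints. Take $\vartheta=\phi$ and
$$\phi=e^{cst/D}\frac{d^2}{d^2+d_j^2}\exp\Big(\frac dD-m^{2/3}\big(1-\theta(4d/m)+\theta(2d/D)\big)\Big),$$
with $c$ small. Where $\chi$ varies, $\phi$ contains the factor $e^{-m^{2/3}}$, which is smaller than any power of $s$.

By (2.3) and Lemma 4, $\lambda_1(u_\pm)-\dot X=\mp a+o(s)$. Therefore, for $d\le D/2$,
$$\phi_t+\lambda_1(u_\pm)\phi_x\le-c's\Big(\frac1D+\frac{\mathbf 1_{d\le d_j}}d\Big)\phi .$$
This absorbs $s^2\phi/h_K$. For $d\ge D/2$, the left side is at most $Csm^{2/3}\phi/D$.

For $d\ge m/2+2$, the source terms from (2.15) are $O(s^{7/4}\phi|e|_*^2/h_K)$, by (B3). For smaller $d$, (2.12) bounds them by
$$C\phi\Big(sm^{-2}|z_1|_*^2+s^{7/4}\sum_{i\ge2}|w_i|_*^2\Big).$$
The first term is absorbed by the damping where $d\ge m/4+2$. It is exponentially small elsewhere.

Let $E_j^1$ be the part of $E_j$ due to $z_1$. The time kernel has mass $O(D/s)$, so for some $k_1$ independent of $N$,
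$$⦀E_j^1⦀\lesssim m^{2/3}\sum_{|k-j-B|\le2}⦀E_k^1⦀+m^{k_1}s^{3/4}\sum_{k\le j+B+2}2^{-(j-k)_+}⦀E_k⦀+2^{-j}s^4⦀1⦀ .\tag{2.19}$$

*Summation.* Multiply (2.18) and (2.19) by $2^{\beta j}$. The sums converge because $0<\beta<1-\eta$. The terms with $k\le J$ contribute $o(1)\mathcal A$, since $m^{2/3}2^{-\beta B}\to0$ as $s\to0$. Finally, Minkowski's inequality gives
$$⦀q^2⦀\le C_uT^{-2}\big(⦀1⦀+2^{(1-\beta)J}\mathcal A\big)+C_uT^{-1}⦀\mathcal E⦀ .$$
The contribution of the first term is absorbed, because $4^JT^{-2}\to0$. This proves (2.17). ∎

### 2.5 The Outer Region and Proof of the Theorem

**Lemma 7.** *If $\kappa$ is small enough, then $\mathcal E\le T^{-1+11\eta}$.*

*Proof.* Let $r=|y|/d_J$ and $k_0=\lceil1/\eta\rceil$. Give the incoming components the weight
$$\phi_i=\frac{r^{k_0}}{1+r^{k_0}} .$$
Give the outgoing components the weight $\phi_i=s^2g(r)$. Here $g$ is smooth and positive, with $g=r^{k_0}$ for $r\le1/2$ and $g=1+r^{-k_0}$ for $r\ge1$. Define
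$$\hat v=u_\pm+\theta\big(|y|/T^{1-2\eta}\big)(v-u_\pm),\qquad G=\sum_i\phi_i\,l_i(\hat v)l_i(\hat v)^T .$$
We estimate $\langle\chi^2e^TGe\rangle$, with $\chi=\theta(8|y|/m)$ evaluated at midpoints. Where $\chi$ varies, $G=O(T^{-10})$.

On elements with $h_K\le T^{1-3\eta}$, we apply the local estimates that prove Lemma 2 to each $\chi z_i$. We take $\vartheta=\min(r^{k_0},r^{-k_0})$, multiplied by $s^2$ for outgoing components. There are three contributions.

- The incoming weights decrease along characteristics. So do the outgoing weights for $r\ge1$. This absorbs $s^2\vartheta/h_K$ and leaves a damping of at least $cm^{-k_2}2^{-J}(sI+s^2O)$, where $k_2$ depends only on $\varepsilon$.
- For $r\le1$, the outgoing weights produce at most $Cs^22^{-J}\sum_{j\le J}4^{j-J}E_j$.
- The sources (2.15) produce at most $C_uT^{-\eta}2^{-J}\sum_{j\le J}4^{j-J}E_j+C_u\mathcal E/T$, by (B3).

The larger elements are treated in Appendix C. Both calculations have the upwind interface terms for $f'(\hat v)$. These add up to $-[e]^TG|f'(\hat v)|[e]\le0$ at every interface, including those where the two sets of elements meet. At $x=\pm T$ they control the boundary term in $\mathcal E$.

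The other terms from large elements are bounded by $\int\mathcal E\,d\Gamma$. Here $\Gamma$ is a measure of mass at most $C_uN'$, with atoms at the transfers, where $\mathcal E$ is evaluated just before the transfer. Thus
$$\frac{\mathcal E(t_1)}{C_u}+cm^{-k_2}2^{-J}\int_0^{t_1}(sI+s^2O)\le Cs^22^{-J}\sum_{j\le J}4^{j-J}\int_0^{t_1}E_j+\int_0^{t_1}\mathcal E\,d\Gamma .$$

Insert Lemma 6 with the $L^1$ norm and $\beta=1-2\eta$. The resulting terms are $\lessapprox2^{-J}\int(s^2I+s^{11/4}O)$, and the left side absorbs them. The term with $\mathcal E$ is added to $\Gamma$. What remains is
$$C_uT\,2^{-(2-2\eta)J}\le C_uT^{-1+10\eta}.$$
The same estimate holds at every earlier time. Gronwall's inequality gives $\mathcal E\le C_ue^{C_uN'}T^{-1+10\eta}$. In case (b), choose $\kappa$ with $C_u\kappa\le\eta/2$. ∎

*Proof of Theorem 1.* Apply Lemma 6 with the $L^\infty$ norm and $\beta=1-13\eta$. By Lemma 7, $2^{\beta J}\mathcal E\le T^{-2\eta}$. Hence
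$$E_j\lessapprox s^42^{-(1-13\eta)j},\qquad j\le J .$$
Together with Lemma 7, this improves (B3). Then (2.14) gives
$$\|e\|_{L^1}+|X-\gamma|\le T^{7\eta}.\tag{2.20}$$
With (2.13), this improves (B1). Lemma 4 has already improved (B2).

Between transfers, all these quantities are continuous. The estimates at a transfer are linear and use only the first bound in (B1). The improved bounds therefore also hold after each transfer. By (2.13), there are finitely many transfers.

The bounds give $|U-u|\lesssim A$ near the shock, and $U-u\to0$ uniformly outside any fixed neighbourhood of it in the original variables. So $U$ stays in a compact subset of $\mathcal U$, and the solution of (1.2) continues to the final time. The $L^\infty$ estimate follows from $b\le\varepsilon$.

In the original variables, (2.20) gives $\|U-u\|_{L^1}\le C_uh^{1-7\eta}$. For the pointwise bound, use the inverse inequality. For $|y|\ge m$ it gives $|e|\le C_uT^{7\eta}/|y|$ on levels $j\le J$. On higher levels it gives
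$$|e|\lesssim N'(2^{-J}\mathcal E)^{1/2}\le T^{-1+9\eta}.$$
Where $|x-\gamma|\ge T^\varepsilon$, we have $v=u$, and $|y|$ is comparable to $|x-\gamma|$. Since $\varepsilon=10\eta$, undoing the scaling completes the proof. ∎

## 3 Application to the Euler Equations

For an ideal gas, $\mathcal U$ is the set of states with positive density and pressure. The eigenvalues are $V-c_s$, $V$ and $V+c_s$, where $V$ is the velocity and $c_s$ the sound speed. The acoustic families are genuinely non-linear, so (2.1) reads $0<V<c_s$. This is required only at the shock, and it is a condition on the frame of the mesh. Theorem 1 makes no assumption on the non-linearity of the other families, so the linearly degenerate entropy wave is allowed.

The entropy conservative flux of Ismail and Roe [19] is symmetric, consistent and analytic. Their dissipation is $-\frac12\mathsf R|\mathsf\Lambda|\mathsf R^T[\mathbf v]$, where $\mathbf v$ denotes the entropy variables, $\mathsf\Lambda$ the eigenvalues, and $\mathsf R$ the scaled eigenvectors at an average state. Since $\mathsf R\mathsf R^T=\partial u/\partial\mathbf v$, it satisfies (1.3).

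**Corollary 2.** *Theorem 1 and Corollary 1 hold for the entropy stable DGSEM with the Ismail-Roe fluxes, for weak shocks of the first family with $0<V<c_s$. In particular, density and pressure stay positive without a limiter. By reflection, the same holds for the third family with $-c_s<V<0$.*

## 4 Conclusion

The DGSEM on an adaptive $h/p$ mesh captures a weak shock of a general hyperbolic system at an almost optimal rate. For piecewise analytic flows it converges exponentially in the square root of the number of degrees of freedom. A weighted entropy identity confines the shock layer, and the graded mesh damps the waves that the layer emits.

The result has several limits. It is one dimensional and semi-discrete, and it treats one weak shock of an extreme family under (2.1). The degree $N_*$ is large and the strength $s_0$ is small; we have not optimized either. The count of degrees of freedom does not include time steps. The surface flux must be upwind to leading order, which excludes the scalar dissipation used in [1].

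The proof uses the SBP property but not exact entropy conservation. It therefore covers other split forms as well, and it does not require the transfers to decrease the physical entropy. It leaves open low degrees, strong or interacting shocks, and uniform meshes for the full Euler equations.

## A Proof of Lemma 2

On each element put
$$\delta=\sum_{k=0}^N\tau^{k-N}h_K^k|\partial_x^kw|,\qquad g=|[w]|+h_K|Z| ,$$
with the jump taken at the inflow end. Then $h_K|w_t+\lambda w_x|\lesssim g$.

**Between transfers.** Write $2\phi ww_x=(\phi w^2)_x-\phi_xw^2$. Since $w^2$ has degree $2N$, the quadrature error of $(\phi w^2)_x$ is at most
$$C\sum_{k\ge1}\mu^k\tau^{k-1}\vartheta\delta^2\lesssim\mu\vartheta\delta^2 .$$
Adding the interface terms gives
$$\frac d{dt}\langle\phi w^2\rangle=\big\langle(\phi_t+\lambda\phi_x)w^2+2\phi wZ\big\rangle-|\lambda|\sum\phi[w]^2+\sum_KO(\mu\vartheta\delta^2).\tag{A.1}$$

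**At a transfer.** Consider a parent interval and its two children. Let $\rho=w-\Pi w$, and let $\phi_0$ be a value of $\phi$ there. With the constant weight $\phi_0$, the energy falls by at least $\phi_0\|\rho\|_{L^2}^2$.

One of the old and new functions is a single polynomial $\hat w$ on the parent, and the other is $\hat w\pm\rho$. Under quadrature on the children, $\rho$ is orthogonal to polynomials of degree $N-1$ on the parent. Thus the terms with $\phi-\phi_0$ are of three kinds:

- quadrature errors of $(\phi-\phi_0)\hat w^2$;
- a cross term bounded by $Ch_K^{N+1}|\rho|\,\big|\partial_x^N\big((\phi-\phi_0)\hat w\big)\big|$;
- a term $O(\mu\vartheta h_K|\rho|^2)$.

The inverse inequality gives $\delta_{\rm new}\lesssim\delta_{\rm old}+|\rho|$. The change in energy is therefore at most
$$-c\phi h_K|\rho|^2+C\mu\tau\vartheta h_K\delta_{\rm old}^2 .\tag{A.2}$$

**Absorbing the remainders.** Extend $w$ by zero to $t<0$ on the initial elements. On an element that has existed for a time $\tau h_K$, Lemma 1 gives
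$$h_K\delta^2(t)\lesssim\tau\int_{t-\tau h_K}^t\big(\tau^{-2N}|w|^2+g^2\big).\tag{A.3}$$
Here we bounded the supremum of $|w|$ using $h_K|w_t|\lesssim|w|+g$.

By (B1) and $|\dot X|\le C$, a new element survives for a time at least $cmh_K$. So (A.3) applies to every element that is about to be transferred. On an element created at a time $t_0>t-\tau h_K$, integration along characteristics gives instead
$$\delta(t)\lesssim\delta_{\rm old}(t_0)+|\rho|+h_K^{-1}\int_{t_0}^tg .$$

Hence the accumulated remainders in (A.1) and (A.2) are at most
$$C\mu\tau^2\Big(\int_0^t\sum_K\vartheta\big(\tau^{-2N}|w|^2+g^2\big)+\sum_{\rm transfers}\vartheta h_K|\rho|^2\Big).$$
By (2.2), the terms with $[w]$ and $\rho$ are absorbed by half of the dissipation in (A.1) and (A.2). The other terms give the stated inequality. Each estimate involves only an element, its interfaces and its immediate predecessors. ∎

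## B Proof of Lemma 3

We use weights that are constant on each element. Let $x_K$ be the right endpoint of $K$ if $K$ lies to the right of $\zeta$, and the left endpoint plus one otherwise. Transfers never decrease $x_K$. For weights $\phi_K=\phi(x_K-X)$, the SBP property gives
$$\frac d{dt}\sum\phi_K\|w\|_K^2=\sum\dot\phi_K\|w\|_K^2+\lambda\sum\big([\phi](w^-)^2-\phi^+[w]^2\big)+2\langle\phi wZ\rangle .$$

**Part (i).** Take $\phi=e^{-y/d_k}$. Transfers do not increase the weighted energy, and $\dot\phi_K\le-c\phi_K/d_k$ because $\dot X\le-c$. The weight is comparable to one on levels $\le k+3$. Young's inequality and integration in time prove (i), for the sum over all these levels.

**Part (ii).** By (i), we may assume $j>k+3$. The wave vanishes to the left of level $k$, so only the right side matters.

The equation $\mathcal DY=w$ has a unique solution on an element for a given inflow value, because $\Lambda_K$ has exact degree $N$. Denote the inflow and outflow values by $Y_L^-$ and $Y_R^-$, and the right endpoint by $x_R$. Testing with $1$ and $x-x_R$ gives the first two of the following relations, and scaling gives the third:
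$$Y_R^-=Y_L^-+\int_Kw,\qquad\int_KY=h_KY_L^-+\int_K(x_R-x)w,\qquad|Y-Y_L^-|\lesssim h_K|w| .\tag{B.1}$$

Let $Y$ be the solution that vanishes on the far left. Between transfers, $Y_t+\lambda\mathcal DY=\sigma$.

A transfer preserves $\int w$ and $\int xw$ on the parent interval. By (B.1), it leaves $Y$ unchanged elsewhere and preserves the mean of $Y$ on the parent. It therefore increases $\|Y\|^2$ by at most $Ch_K^2\|w\|^2$, with the last norm taken over the parent.

Let $\Phi=\sum\phi_K\|Y\|_K^2$, summed over the levels $k+1,\dots,j$ on the right, with
$$\phi=y^{-\eta}\,\theta(3y/d_{k+1}-3).$$
On these levels $\sigma=0$. On level $k+1$, (B.1) gives $|Y|^2\lesssim d_k\sum_{i\le k+1}\|w\|_i^2$. Hence the rising part of $\phi$ contributes at most
$$\mathcal S=Cd_k^{1-\eta}\sum_{i\le k+1}\|w\|_i^2 .$$
Let $M_i(t)$ be the sum of $\|w\|^2$ over all pairs of level $i$ merged up to time $t$. Then
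$$d\Phi+c\sum_{i=k+2}^jd_i^{-\eta}\Big(\frac{\|Y\|_i^2}{d_i}+\sum_{\text{level }i}[Y]^2\Big)dt\le\mathcal S\,dt+C\sum_{i=k+1}^{j-1}d_i^{-\eta}4^i\,dM_i .\tag{B.2}$$

To control $M_i$, let $\Psi_i$ be the energy of $w$ on the right part of level $i$, with weight $\theta(3y/d_i-3)$. A merged pair leaves this sum with weight one. Therefore
$$d\Psi_i+dM_i\le Cd_i^{-1}\|w\|_{i,\rm mid}^2\,dt,\tag{B.3}$$
where "mid" denotes the elements on which the weight varies.

These elements have existed for a time at least $cmh_K$, or since $t=0$. For $i\ge k+2$, apply Lemma 1 to $Y$ with a large constant $\tau_1$, as in (A.3). This gives
$$\int4^i\|w\|_{i,\rm mid}^2\lesssim\frac1{\tau_1}\int\|Y\|_i^2+C(\tau_1)\,2^i\int\sum_{\text{level }i}[Y]^2 .$$
The same holds with the time weight $e^{c't/d_j}$.

Add $Cd_i^{-\eta}4^i$ times (B.3) to (B.2). For $i=k+1$, the new term is $O(\mathcal S)$. For larger $i$ it is absorbed on the left, first by choosing $\tau_1$ large and then by using $2^i/d_i=1/m$. For small $c'$, the terms from differentiating the time weight are likewise absorbed or are $O(\mathcal S)$. We conclude that
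$$\Phi(t)\lesssim\int_0^te^{-c'(t-t')/d_j}\mathcal S(t')\,dt' .$$

Finally, $\|w\|_j^2\lesssim4^{-j}d_j^\eta\Phi$, and part (i) gives $⦀\mathcal S⦀\lessapprox d_k^{1-\eta}⦀\,\|\sigma\|^2\,⦀$. Thus
$$⦀\,\|w\|_j^2\,⦀\lessapprox4^{-j}d_j^{1+\eta}d_k^{1-\eta}\,⦀\,\|\sigma\|^2\,⦀ ,$$
which is (ii). ∎

## C Energy Balance on Large Elements

Let $h_K>T^{1-3\eta}$. On these elements, $C_u^{-1}\le G\le C_u$ and $|G_t|+|G_x|\le C_u/T$. Also $|G_{xx}|\le C_uT^{-2}$, except on $T^{1-2\eta}\le|y|\le2T^{1-2\eta}$, where $|G_{xx}|\le C_uT^{-2+2\eta}$.

**Between transfers.** Linearize (1.2) at $\hat v$. By (B3), $|e|\le T^{-1+9\eta}$, so the non-linear terms contribute at most $C_u\mathcal E/T$. The difference $v-\hat v$ contributes the same amount. Indeed, it is at most $C_uh_K/T$ and is supported on elements of the fixed degree $N$. Terms involving a neighbouring element are estimated in the same way.

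Write $F_1,F_2$ for the partial derivatives of $F$. The sum $\sum_j\mathsf Q_{ij}F_1(\hat v_i,\hat v_j)$ is $h_K\omega_i/2$ times the derivative of an interpolant. That derivative is at most $C_u/T$. In case (b) this bound is uniform in $N'$, by analyticity and the smallness of $H$.

The remaining volume term is
$$-2\sum_{i,j}\mathsf Q_{ij}\,e_i^T\mathsf B_{ij}e_j,\qquad\mathsf B_{ij}=2G_iF_2(\hat v_i,\hat v_j).$$
The matrix $\mathsf B_{ii}=G_if'(\hat v_i)$ is symmetric. Hence $|\mathsf B_{ij}-\mathsf B_{ji}^T|\le C_u|x_i-x_j|/T$. The diagonal terms combine with the surface fluxes to give the upwind interface terms.

Off the diagonal, $\mathsf Q$ is skew-symmetric. The explicit LGL derivative matrix gives
$$|\mathsf Q_{ij}|\,|x_i-x_j|=\tfrac12h_K\sqrt{\omega_i\omega_j}.$$
The off-diagonal sum is therefore at most
$$\frac{C_uh_K}T\Big(\sum_i\sqrt{\omega_i}\,|e_i|\Big)^2\le\frac{C_uN'}T\|e\|_K^2 .$$

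**At a transfer.** Put $\alpha^2=h_K^2\sup(|G_x|^2+|G_{xx}|)$. On each element, replace $G$ by its affine Taylor polynomial at the midpoint. This has relative cost $C_u\alpha^2$.

On a new element, quadrature is then exact, because the top mode is absent. On an old element, let $e''$ be the top Legendre mode. Quadrature exceeds the integral by a positive definite term in $e''$, plus a cross term bounded by $C_u\alpha\|e''\|\|e\|$.

Similarly, projection lowers the weighted integral by a positive definite term in $e-\Pi e$, up to a cross term bounded by $C_u\alpha\|e-\Pi e\|_{L^2}\|e\|$. By Young's inequality, the transfer increases the energy by at most $C_u\alpha^2\|e\|^2$, uniformly in the degrees.

There are at most $C_uT/h_K$ transfers of size $h_K$. Outside the exceptional zone, $\alpha^2\le C_u(h_K/T)^2$, and the sum over dyadic sizes is at most $C_u$. The exceptional zone has at most $C_uT^{2\eta}$ transfers, each with $\alpha^2\le C_uT^{-2\eta}$.

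Together with the growth rate $C_uN'/T$ between transfers, this gives the measure $\Gamma$ of mass at most $C_uN'$ used in Lemma 7. ∎
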